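# Semi-restricted games: the exact value of Rock, Paper, Scissors, and the value of every game up to a constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** In semi-restricted Rock, Paper, Scissors, one player must use each move exactly $n$ times in $3n$ rounds. Spiro, Surya and Zeng showed that the value is $\Theta(\sqrt n)$, and Janson found the leading constant. We show that the value is exactly $3n\binom{3n}{n}(4/27)^n$. We also find the unrestricted player's unique optimal strategy and the limit law of the score under optimal play. For an arbitrary finite zero-sum game, we give a formula for the value whose error is bounded uniformly over all restrictions, and we characterize when it is exact. These results settle the four remaining game-theoretic problems of Spiro, Surya and Zeng.

## 1. Introduction

### 1.1 The game

Let $A$ be a real $m\times k$ matrix, scaled so that $|A_{ij}|\le1$. Let $r\in\mathbb Z_{\ge0}^k$ and $|r|=\sum_j r_j$. In each of $|r|$ rounds, Norman picks a row $i$ and Rei simultaneously picks a column $j$. The moves are revealed and Norman scores $A_{ij}$. Rei must use column $j$ exactly $r_j$ times. The *state* is her vector of remaining counts.

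For a digraph $D$ without loops or 2-cycles, $A$ is the skew adjacency matrix: $A_{vu}=1$ if $v\to u$, $A_{vu}=-1$ if $u\to v$, and $A_{vu}=0$ otherwise. We call $D$ *Eulerian* if $A\mathbf 1=0$. Rock, Paper, Scissors (RPS) is the cycle $1\to2\to3\to1$.

Put $f(x)=\max_i(Ax)_i$, and call a maximizing row a *best response* to $x$. For a set $B$ of columns, let $\mathbb R_+^B$ and $\Delta_B$ be the nonnegative vectors and the probability vectors supported in $B$. By backward induction and the minimax theorem, the value $S(r)$ satisfies $S(0)=0$ and

$$
S(r)=\min_{p\in\Delta_{\operatorname{supp}r}}\Big\{f(p)+\sum_jp_jS(r-e_j)\Big\}
=\max_q\min_{j\in\operatorname{supp}r}\big\{(q^TA)_j+S(r-e_j)\big\},\tag{1}
$$

where $q$ ranges over distributions on rows.

A strategy assigns a mixed move to each state. It is *optimal* if it guarantees the value from every state, or equivalently if its moves attain the extrema in (1). A strategy of Rei is *greedy* if it always minimizes $f(p)$. It is *oblivious* if it depends only on $\operatorname{supp}r$.

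### 1.2 Previous results

Spiro, Surya and Zeng [SSZ] proved that in RPS the greedy strategy is Rei's unique optimal strategy, and that $S(n,n,n)=\Theta(\sqrt n)$. For general digraphs they proved:

- $0\le S(r)-f(r)=O_D((\max_jr_j)^{2/3})$, with error $O_D(\sqrt n)$ when $r=n\mathbf 1$;
- $S(n\mathbf 1)=\Theta_D(\sqrt n)$ when $k\ge2$ and $\ker A=\mathbb R\mathbf 1$, which includes Eulerian tournaments.

Janson [J] sharpened the RPS estimate to $S(n,n,n)\sim\sqrt{27n/(4\pi)}$. He also found the limit law of the score when both players play greedily. Greedy play is not optimal for Norman. Janson left open what Norman's optimal strategy is, and whether optimal play has the same limit law as greedy play.

The following problems from [SSZ, Section 5] have, to my knowledge, remained open.

- **P1.** Can the exponent $2/3$ be replaced by $1/2$?
- **P2.** Is $S(n\mathbf 1)=\Omega_D(\sqrt n)$ for every Eulerian digraph with an arc?
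- **P3.** What are all of Rei's optimal strategies on a directed path?
- **P4.** In an Eulerian tournament, is the uniform move always optimal for Rei while all her options remain?

### 1.3 New results

Let $\Gamma(r)=(\Gamma_1,\dots,\Gamma_k)$ have independent coordinates, where $\Gamma_j$ is a sum of $r_j$ independent exponential variables of mean 1. Define

$$G(r)=\mathbb E f(\Gamma(r)).$$

Norman's **gamma strategy** is as follows. At state $r$ he draws a fresh sample of $\Gamma(r)$ and plays a best response to it, breaking ties uniformly. We write $q(r)$ for the law of this move.

**Theorem 1 (Rock, Paper, Scissors).**

(a) For every $r$, we have $S(r)=\mathbb E\max\{\Gamma_1-\Gamma_2,\ \Gamma_2-\Gamma_3,\ \Gamma_3-\Gamma_1\}$. In particular,

$$S(n,n,n)=3n\binom{3n}{n}\Big(\frac4{27}\Big)^n=\sqrt{\frac{27n}{4\pi}}\Big(1-\frac7{72n}+O(n^{-2})\Big).$$

(b) The gamma strategy is Norman's unique optimal strategy.

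(c) Let $X_n$ be the final score from $(n,n,n)$ under optimal play. Let $\beta$ be a standard Brownian motion in $\mathbb R^3$. Let $\pi_t(i)$ be the probability, given $\beta_t$, that coordinate $i$ of $\beta_1$ is the largest. Then

$$\frac{X_n}{\sqrt n}\longrightarrow\sqrt{\frac{27}{4\pi}}+\sqrt V\,\zeta,\qquad V=3\int_0^1\big(1-\|\pi_t\|_2^2\big)\,dt,$$

in distribution and with all moments, where $\zeta$ is a standard normal variable independent of $V$. The limit has variance $(27-6\sqrt3)/(4\pi)\approx1.32$.

Janson's limit for greedy play has variance $4-(27-6\sqrt3)/(4\pi)\approx2.68$, so the two limit laws differ.

**Theorem 2 (every game).** For every matrix $A$ there is a constant $C_A$ such that

$$G(r)\le S(r)\le G(r)+C_A\qquad\text{for all }r.$$

The gamma strategy has expected score exactly $G(r)$ against every strategy of Rei.

**Corollary 3.** Let $Z$ be a standard normal vector in $\mathbb R^k$.

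(a) $0\le S(r)-f(r)\le\sum_j\sqrt{r_j}+C_A$.

(b) $S(r)=\mathbb E f\big((r_j+\sqrt{r_j}Z_j)_j\big)+O_A(1)$, uniformly in $r$.

(c) For a digraph $D$, let $d=\max_v(d^+(v)-d^-(v))$, and let $W$ be the set of vertices attaining this maximum. Then

$$S(n\mathbf 1)=dn+c_D\sqrt n+O_D(1),\qquad c_D=\mathbb E\max_{v\in W}(AZ)_v.$$

If $D$ is Eulerian and has an arc, then $c_D>0$.

This answers P1 and P2 affirmatively.

For a nonempty set $B$ of columns, call row $i$ *$B$-essential* if the cone

$$K_i^B=\{x\in\mathbb R_+^B:(Ax)_i=f(x)\}$$

has nonempty interior in $\mathbb R^B$. A *tie point* of $B$ is a vector $p\in\Delta_B$ to which every $B$-essential row is a best response. Let $T(B)$ be the set of tie points.

**Theorem 4 (exactness).** We have $S(r)=G(r)$ if and only if every nonempty $B\subseteq\operatorname{supp}r$ has a tie point. Moreover, the following are equivalent:

1. every nonempty set of columns has a tie point;
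2. $S(r)=G(r)$ for all $r$;
3. Rei has an oblivious optimal strategy.

When these hold, the gamma strategy is optimal, and Rei's optimal moves at $r$ are exactly the elements of $T(\operatorname{supp}r)$.

**Theorem 5 (exactly solvable families).** The three conditions hold for the following digraphs. Here $B$ is Rei's set of remaining options.

(a) *The directed cycle on $\mathbb Z_k$, $k\ge3$.* A strategy of Rei is optimal if and only if it is greedy. For odd $k$ it is unique.

(b) *The directed path $1\to\dots\to k$.* Put $p_0=0$. Rei's optimal moves are exactly those $p\in\Delta_B$ for which $p_j-p_{j-2}$ takes a common value $t$ for all $j\in B\setminus\{1\}$, with $t=0$ required when $B$ has the form $\{1,3,\dots,2\ell-1\}$.

(c) *The tournament on $\mathbb Z_{2a+1}$ in which $v$ beats $v+1,\dots,v+a$.* Rei has an optimal strategy that is both greedy and oblivious.

Part (b) solves P3. The case $a=2$ of (c) is Rock, Paper, Scissors, Lizard, Spock. Finally, P4 has a negative answer.

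**Theorem 6.** There is an Eulerian tournament on 45 vertices, and a state of full support, at which the uniform move is not optimal for Rei.

**Related ideas.** The gamma strategy is a follow-the-perturbed-leader rule in the sense of Hannan [H], using Rubin's Bayesian bootstrap weights [R] on the moves still to come. The identity in Lemma 7 appears in Dirichlet form in Dewasurendra's work on online calibration [D], and I do not claim it as new. Abernethy and Warmuth [AW] obtained minimax strategies by random simulation for other games against an adversary with a budget. For digraphs, the implication $3\Rightarrow1$ in Theorem 4 is essentially the lemma of [SSZ, Section 4].

## 2. The gamma strategy is an equalizer

**Lemma 7.** For every $j\in\operatorname{supp}r$,

$$(q(r)^TA)_j=G(r)-G(r-e_j).$$

*Proof.* Let $B=\operatorname{supp}r$. The vector $\Gamma(r)$ has a density on $\mathbb R^B$, so almost surely all best responses to it agree on the columns in $B$. If $I$ is Norman's move, it follows that $\partial_jf(\Gamma(r))=A_{Ij}$ almost surely.

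For fixed $x$, the function $g(t)=f(x+te_j)$ is Lipschitz. Integration by parts gives

$$\int_0^\infty g(t)e^{-t}\,dt-g(0)=\int_0^\infty g'(t)e^{-t}\,dt.$$

Averaging over $x=\Gamma(r-e_j)$ gives $G(r)-G(r-e_j)=\mathbb E\,\partial_jf(\Gamma(r))=\mathbb EA_{Ij}$. ∎

Under the gamma strategy, Norman's expected gain in a round, given the past and Rei's current move, therefore equals the decrease in $G$. These decreases sum to $G(r)$ whatever Rei does. This proves the last sentence of Theorem 2 and the inequality $S\ge G$.

Put $H=S-G\ge0$, and define the *cost* of the move $p$ at state $r$ by

$$c(r,p)=f(p)-q(r)^TAp=\sum_iq_i(r)\big(f(p)-(Ap)_i\big)\ge0.$$

Lemma 7 turns (1) into

$$H(r)=\min_{p\in\Delta_{\operatorname{supp}r}}\Big\{c(r,p)+\sum_jp_jH(r-e_j)\Big\},\qquad H(0)=0,\tag{2}$$

with the same minimizers as (1).

## 3. Proofs of Theorem 2 and Corollary 3

We show that Rei always has a move whose cost is exponentially small in $|r|$.

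For nonempty sets $B$ of columns and $I$ of rows, let

$$\mu(B,I)=\min_{p\in\Delta_B}\max_{i\in I}\big(f(p)-(Ap)_i\big).$$

There are finitely many such numbers. Choose $\delta\in(0,1]$ no larger than any positive one.

Fix a state $r\ne0$. Put $N=|r|$, $B=\operatorname{supp}r$, $x=r/N$, and

$$I=\{i:f(x)-(Ax)_i<\delta\}.$$

The point $x$ shows that $\mu(B,I)<\delta$, so $\mu(B,I)=0$. Hence there is $p\in\Delta_B$ to which every row of $I$ is a best response. For this move,

$$c(r,p)\le2\sum_{i\notin I}q_i(r).$$

Let $i^*$ be a best response to $x$, and let $i\notin I$. Expanding the gamma variables into independent exponentials $E_s$ gives

$$(A\Gamma(r))_i-(A\Gamma(r))_{i^*}=\sum_{s=1}^Nb_sE_s,\qquad|b_s|\le2,\quad\sum_sb_s\le-\delta N.$$

Norman can play $i$ only if this random sum is nonnegative. For $|u|\le1/2$ we have $\mathbb Ee^{uE_s}=(1-u)^{-1}\le e^{u+u^2}$. The exponential Markov inequality with $\theta=\delta/8$ gives

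$$q_i(r)\le e^{-\theta\delta N+4\theta^2N}=e^{-\delta^2N/16}.$$

Induction in (2) now yields

$$H(r)\le\sum_{N\ge1}2\min\{1,me^{-\delta^2N/16}\}\le\frac{32(1+\ln m)}{\delta^2}=:C_A.$$

This proves Theorem 2. ∎

*The error need not tend to zero.* Take the rows $(1,-1)$, $(-1,1)$ and $(\frac12,\frac12)$. Then $G(n,n)=n+o(1)$. However, Norman gets $n+\frac12$ by playing the third row until the last round and then winning that round.

**Proof of Corollary 3.** The function $f$ is convex and 1-Lipschitz for the $\ell^1$ norm. Thus

$$0\le G(r)-f(r)\le\sum_j\mathbb E|\Gamma_j-r_j|\le\sum_j\sqrt{r_j},$$

which gives (a).

For (b) we use the mean central limit theorem [G]. For independent centered variables $Y_s$ with total variance $\sigma^2>0$, it bounds the $L^1$ Wasserstein distance between $\sum Y_s/\sigma$ and a standard normal variable by $\sigma^{-3}\sum\mathbb E|Y_s|^3$. Since $\mathbb E|E_s-1|^3=12/e-2<3$, there are couplings with

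$$\mathbb E|\Gamma_j-r_j-\sqrt{r_j}Z_j|\le3.$$

Choose these independently for different $j$, and apply the Lipschitz bound and Theorem 2.

For (c), take $r=n\mathbf 1$ in (b) and fix $w\in W$. Deleting the rows outside $W$ changes the expected maximum by at most

$$\sum_{v\notin W}\mathbb E\Big(\sqrt n\big((AZ)_v-(AZ)_w\big)-n\Big)^+=o(1).$$

This gives the expansion. The nonnegative variable $\max_{v\in W}(AZ)_v-(AZ)_w$ has mean $c_D$, so $c_D=0$ only if all rows in $W$ coincide. For Eulerian $D$, the set $W$ contains every vertex. A matrix with equal rows and zero diagonal is zero, so $c_D>0$ if $D$ has an arc. ∎

## 4. When the formula is exact

The sets $K_i^B$ are closed convex cones covering $\mathbb R_+^B$. The inessential ones have measure zero, so the essential ones already cover $\mathbb R_+^B$.

If $\operatorname{supp}r=B$, then $\Gamma(r)$ has positive density on the open orthant of $\mathbb R^B$. Hence $q_i(r)>0$ exactly when $i$ is $B$-essential, and

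$$c(r,p)=0\iff p\in T(\operatorname{supp}r).\tag{3}$$

**Lemma 8.** Suppose that $f(x)=\max_{i\in I}(Ax)_i$ on $\mathbb R_+^B$, and that all rows in $I$ have the same value at $p\in\Delta_B$. Then $p\in T(B)$. In particular, if $B\subseteq B'$, then $T(B')\cap\Delta_B\subseteq T(B)$.

*Proof.* Let $i$ be $B$-essential. The cone $K_i^B$ has nonempty interior and is covered by the finitely many subspaces $\{x\in\mathbb R^B:(Ax)_i=(Ax)_{i'}\}$ with $i'\in I$. One of these subspaces is therefore all of $\mathbb R^B$. For that $i'$ we have $(Ap)_i=(Ap)_{i'}=f(p)$. For the last assertion, let $I$ be the set of $B'$-essential rows. ∎

**Proof of Theorem 4.** If every nonempty subset of $\operatorname{supp}r$ has a tie point, then $H(r)=0$ by (2), (3) and induction on $|r|$.

We also prove the converse by induction. Suppose $H(r)=0$ and $\emptyset\ne B\subseteq\operatorname{supp}r$. By (2) and (3), there is $p\in T(\operatorname{supp}r)$ such that $H(r-e_j)=0$ whenever $p_j>0$. If $p\in\Delta_B$, then $p\in T(B)$ by Lemma 8. Otherwise choose $j\notin B$ with $p_j>0$. Then $B\subseteq\operatorname{supp}(r-e_j)$, and the induction hypothesis applies.

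This proves the first assertion and $1\Leftrightarrow2$. When $H\equiv0$, equations (2) and (3) show that Rei's optimal moves are exactly the tie points, which gives condition 3. Lemma 7 then shows that the gamma strategy is optimal.

Finally assume condition 3, and let $p$ be the move used on support $B$. Let $i$ be $B$-essential, and choose an integer vector $x$ in the interior of $K_i^B$. On this interior, every best response agrees with row $i$ on the columns in $B$.

Fix $L$ and let $n\to\infty$. Every state $r$ reachable from $nx$ in at most $L$ rounds eventually has support $B$, and $\Gamma(r)/n\to x$ in probability. Hence $c(r,p)\to f(p)-(Ap)_i$ uniformly over these states. Iterating (2) gives

$$C_A\ge H(nx)\ge L\big(f(p)-(Ap)_i\big)-o(1).$$

Since $L$ is arbitrary, $(Ap)_i=f(p)$. Thus $p\in T(B)$. ∎

*Example.* For the identity matrix and its negative, the uniform distribution on $B$ is a tie point of $B$. These are the two card guessing games for which Spiro [S] found the dealer's optimal strategy and asked for the guesser's. By Theorem 4, the gamma strategy is optimal for the guesser in both.

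**Proof of Theorem 5(a) and (b).** Here $(Ax)_{j-1}=x_j-x_{j-2}$. Indices are read modulo $k$ for the cycle, and coordinates outside $\{1,\dots,k\}$ are zero for the path. Put $B^*=B$ for the cycle and $B^*=B\setminus\{1\}$ for the path.

For $j\in B^*$, row $j-1$ is the only best response to $e_j$, so it is $B$-essential. All other rows are nonpositive on $\mathbb R_+^B$. There are three cases.

- *Some $j\in B^*$ has $j-2\notin B$.* Then $f(x)\ge x_j$, so $f>0$ almost everywhere on $\mathbb R_+^B$.
- *The digraph is the cycle and $B-2=B$.* The differences $x_j-x_{j-2}$, $j\in B$, sum to zero and are almost everywhere nonzero. Again $f>0$ almost everywhere.
- *The digraph is the path and $B=\{1,3,\dots,2\ell-1\}$.* Row 1 vanishes on $B$. It is essential, because it is a best response whenever $x_1>x_3>\dots>x_{2\ell-1}>0$.

In the first two cases, the essential rows are exactly the rows $j-1$ with $j\in B^*$. In the third, $f$ is the maximum of these rows and the essential zero row. By Lemma 8, the tie points are exactly the $p\in\Delta_B$ such that, for some $t$,

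$$p_j-p_{j-2}=t\qquad(j\in B^*),\tag{4}$$

with $t=0$ in the third case. In that case the uniform distribution on $B$ is a solution.

In the first two cases, let $h(j)\le\infty$ be the number of initial terms of $j,j-2,j-4,\dots$ that lie in $B$. If every $h(j)$ is finite, then $p_j\propto h(j)$ solves (4). Together with Theorem 4, this completes (b).

Now consider the cycle. If every $h(j)$ is finite, then $p\propto h$ is the only solution of (4). Every $p\in\Delta_B$ satisfies $p_j\le h(j)f(p)$, by summing the inequalities $p_u-p_{u-2}\le f(p)$. Thus $f(p)\ge1/\sum_jh(j)$, with equality exactly when $p\propto h$.

If some $h(j)$ is infinite, summing (4) over the orbit of $j$ under $u\mapsto u-2$ gives $t=0$. The tie points are then the $p\in\Delta_B$ with $f(p)=0$. Such points exist, for example the uniform distribution on that orbit. They are exactly the greedy moves, because $f\ge0$. For odd $k$ the orbit is all of $\mathbb Z_k$, so $p$ must be uniform. This proves (a). ∎

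**Proof of Theorem 5(c).** Put $y_u(x)=(Ax)_{u-a}$. Comparing consecutive rows gives

$$y_u(x)-y_{u-1}(x)=2x_u-x_{u-a}-x_{u+a}.\tag{5}$$

On $\mathbb R_+^B$, this shows that $y_u\le y_{u-1}$ for $u\notin B$. Hence $f=\max_{u\in B}y_u$ there.

Define a Markov chain on $B$ as follows. From $j$, jump to $j+a$ or $j-a$ with equal probability. Then take zero or more steps of $+1$ until reaching $B$. Let $p$ be a stationary distribution.

If $u'$ is the cyclic predecessor of $u$ in $B$, stationarity at $u$ says that

$$2p_u=\sum_{w\in(u',u]}(p_{w-a}+p_{w+a}).$$

Summing (5) over the cyclic interval $(u',u]$ gives $y_u(p)=y_{u'}(p)$. By Lemma 8, $p\in T(B)$.

It remains to see that $p$ is greedy. The entry $L_{uj}=A_{u-a,j}$ depends only on $u-j$, so $L_{uj}=L_{-j,-u}$. Let $p'$ be the distribution constructed in the same way for $-B$. Then $\sum_{u\in B}p'_{-u}L_{uj}$ has the same value $\lambda$ for all $j\in B$. Every $x\in\Delta_B$ therefore satisfies

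$$f(x)\ge\sum_{u\in B}p'_{-u}y_u(x)=\lambda,$$

with equality at $x=p$. ∎

## 5. Proof of Theorem 1

**(a)** Theorem 5(a) gives $S=G$, which is the first formula.

For $r=(n,n,n)$, put $y=A\Gamma(r)$. Interchanging two of the $\Gamma_j$ negates the multiset of coordinates of $y$, so $\mathbb E\max y=-\mathbb E\min y$. The range of three numbers is half the sum of their pairwise distances. Therefore

$$S(n,n,n)=\frac14\sum_{i<j}\mathbb E|y_i-y_j|=\frac34\,\mathbb E|\Gamma_1+\Gamma_2-2\Gamma_3|.$$

The sum $\Sigma=\Gamma_1+\Gamma_2+\Gamma_3$ has mean $3n$. It is independent of $U=\Gamma_3/\Sigma$, which has the beta density

$$\frac{2n}3\binom{3n}nu^{n-1}(1-u)^{2n-1}.$$

Since $\frac d{du}\big[u^n(1-u)^{2n}\big]=n(1-3u)u^{n-1}(1-u)^{2n-1}$, splitting the integral at $u=1/3$ gives

$$\mathbb E|1-3U|=\frac43\binom{3n}n\Big(\frac4{27}\Big)^n.$$

Now $\Gamma_1+\Gamma_2-2\Gamma_3=\Sigma(1-3U)$, so multiplying by $\frac34\cdot3n$ proves the closed form. The expansion follows from Stirling's formula.

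**(b)** The gamma strategy is optimal by Theorem 4. Rei's optimal move is positive on $B=\operatorname{supp}r$. By complementary slackness in (1), every optimal $q$ therefore satisfies

$$(q^TA)_j=S(r)-S(r-e_j)\qquad(j\in B).$$

If $|B|\ge2$, these equations and $A\mathbf 1=0$ determine $q^TA$. They then determine the probability vector $q$, because $\ker A^T=\mathbb R\mathbf 1$. If $|B|=1$, Norman must play the winning move.

Allowing history-dependent strategies does not change the law of optimal play. A first departure from the unique optimal moves, at a history of positive probability, could be strictly punished at that history.

**(c)** Let $J_t$ be Rei's move in round $t$, and let $R_t$ be the state after that round. Her moves do not depend on Norman's. Given her whole sequence, his moves are therefore independent, with laws $q(R_{t-1})$.

By Lemma 7, the conditional mean of $X_n$ is exactly $G(n\mathbf 1)$. The conditional variance is

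$$V_n=\sum_{t=1}^{3n}\sigma^2(q(R_{t-1}),J_t),\qquad\sigma^2(q,j)=\sum_iq_iA_{ij}^2-(q^TA)_j^2.$$

Put $Y_n=(X_n-G(n\mathbf 1))/\sqrt n$. Conditionally, $\sqrt n\,Y_n$ is a sum of $3n$ independent centered variables, each with range at most 2. Hoeffding's inequality and Taylor expansion give

$$\mathbb P(|Y_n|>s)\le2e^{-s^2/6},\qquad\mathbb Ee^{i\theta Y_n}=\mathbb Ee^{-\theta^2V_n/(2n)}+O_\theta(n^{-1/2}).$$

By (a), convergence in distribution and of all moments will follow once we show that $V_n/n\to V$ in distribution.

We have $AA^T=3\Pi$, where $\Pi$ is the orthogonal projection onto $\mathbf 1^\perp$. Hence

$$\frac13\sum_j\sigma^2(q,j)=\frac23-q^T\Pi q=1-\|q\|_2^2.$$

Rei plays uniformly until an option runs out. By the law of large numbers, this covers all but $o(n)$ rounds, in probability. Replacing each summand of $V_n$ by its expectation given the past changes the sum by a martingale with bounded increments, which is $O(\sqrt n)$ in $L^2$. Thus

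$$\frac{V_n}n=3\int_0^1\big(1-\|q(R_{\lfloor3nt\rfloor})\|_2^2\big)\,dt+o_{\mathbb P}(1).\tag{6}$$

Until an option runs out, $AR_t$ is a centered random walk from 0 with step covariance $\Pi$. By Donsker's theorem and Skorokhod's representation, we may arrange that for each $t<1$, in probability,

$$(3n)^{-1/2}AR_{\lfloor3nt\rfloor}\to\Pi\beta_t,\qquad R_{\lfloor3nt\rfloor}/n\to(1-t)\mathbf 1.$$

For states $r$ with $r/n\to(1-t)\mathbf 1$, the central limit theorem shows that $(3n)^{-1/2}A(\Gamma(r)-r)$ converges in distribution to $\sqrt{1-t}\,\Pi Z$, with $Z$ standard normal in $\mathbb R^3$. Applying $\Pi$ does not change which coordinate is largest, and ties have probability zero in the limit. Hence $q(R_{\lfloor3nt\rfloor})\to\pi_t$ in probability. Bounded convergence in (6) gives $V_n/n\to V$.

The variance of the limit is $\mathbb EV$. Let $M$ be the largest coordinate of $\beta_1$. The function $u(t,x)=\mathbb E\max_i(x_i+\sqrt{1-t}\,Z_i)$ solves the backward heat equation, and $\nabla_xu(t,\beta_t)=\pi_t$. Itô's formula gives

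$$M=\mathbb EM+\int_0^1\pi_t\cdot d\beta_t.$$

By the Itô isometry, $\mathbb EV=3(1-\operatorname{Var}M)$. The maximum of three independent standard normal variables has $\mathbb EM=3/(2\sqrt\pi)$ and $\mathbb EM^2=1+\sqrt3/(2\pi)$; see [J, Section 4]. Therefore $\mathbb EV=(27-6\sqrt3)/(4\pi)$. ∎

## 6. Proof of Theorem 6

We construct a tournament that reduces to a five-row game when two counts are very large. If uniform play were always optimal, the gap $S-G$ of the five-row game at $n\mathbf 1$ would be at least polynomially large in $1/n$. We then show that this gap is exponentially small.

### The tournament

Start with a tournament on the 22 vertices $X=\{1,2,3,4\}\cup\{u_1,u_2\}\cup\{\pm1\}^4$, with these arcs:

- each $w\in\{1,2,3,4\}$ beats $u_1$ and $u_2$;
- such a $w$ beats $y\in\{\pm1\}^4$ exactly when $y_w=1$;
- $u_1\to y\to u_2$ for every $y\in\{\pm1\}^4$.

Orient the remaining pairs arbitrarily, and let $F$ be the skew adjacency matrix. Let $X'$ be a copy of $X$. On $X\cup X'\cup\{\infty\}$, define

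$$A=\begin{pmatrix}F&\mathrm{Id}-F&-\mathbf 1\\-\mathrm{Id}-F&F&\mathbf 1\\\mathbf 1^T&-\mathbf 1^T&0\end{pmatrix}.$$

This matrix is skew-symmetric, has off-diagonal entries $\pm1$, and has zero row sums. It defines an Eulerian tournament on 45 vertices.

A vertex $x'\in X'$ beats both $u_1$ and $u_2$ only if both of them beat $x$, which never happens. So the vertices beating both are exactly $W=\{1,2,3,4,\infty\}$.

Let $A'$ be the $5\times43$ submatrix with rows $W$ and all columns except $u_1,u_2$. Its row sums are $-2$. Its columns $y$ and $y'$ equal $(y,1)$ and $(-y,-1)$, so every vector in $\{\pm1\}^5$ occurs as a column. Write $f',S',G',H'$ for the functions associated with $A'$.

### Step 1: reduction to $A'$

Write a state of $A$ as $(r,\ell)$, where $\ell=(\ell_1,\ell_2)$ counts $u_1,u_2$. Put

$$\eta(r,\ell)=S(r,\ell)-|\ell|-S'(r).$$

We claim that $\eta(r,\ell)\to0$ for fixed $r$ as $\min(\ell_1,\ell_2)\to\infty$.

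Norman can stay in $W$ and follow an optimal strategy for $A'$, winning every round in which Rei plays $u_1$ or $u_2$. Hence $\eta\ge0$. The bounds on the payoffs give $\eta(r,\ell)\le2|r|$.

Suppose $r\ne0$ and $\ell_1,\ell_2\ge1$. Let $p'$ be optimal at $r$ for $A'$, and put

$$p=\tfrac25e_{u_1}+\tfrac25e_{u_2}+\tfrac15p'.$$

Against $p$, rows in $W$ earn at least $3/5$, and all other rows earn at most $3/5$. Thus $f(p)=\frac45+\frac15f'(p')$. Using $p$ in (1) gives

$$\eta(r,\ell)\le\frac25\sum_{s=1}^2\eta(r,\ell-e_s)+\frac15\sum_jp'_j\,\eta(r-e_j,\ell).$$

By induction on $|r|$, the last sum tends to zero. So $\limsup\eta(r,\ell)\le\frac45\limsup\eta(r,\ell)$, which proves the claim.

Now suppose, for a contradiction, that the uniform move is optimal for $A$ at every state $\rho$ of full support. Since $A\mathbf 1=0$, this means that

$$\sum_j\big(S(\rho)-S(\rho-e_j)\big)=0.$$

Take $\rho=(r,\ell)$ and let $\ell_1,\ell_2\to\infty$. The claim gives $\sum_j(S'(r)-S'(r-e_j))=-2$. By Lemma 7, the same sum for $G'$ also equals $-2$, because every row of $A'$ sums to $-2$. Hence

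$$H'(r)=\frac1{43}\sum_jH'(r-e_j)\qquad\text{for all }r\text{ of full support}.\tag{7}$$

### Step 2: a polynomial lower bound

Name the five rows $a_1,a_2,a_3,b_1,b_2$. Choose a set $B$ of six columns, one for each pair $(a_i,b_l)$, having entry $+1$ in those two rows and $-1$ elsewhere.

Each row is the unique best response to the indicator vector of its $+1$ columns in $B$. So all five rows are $B$-essential. At every $p\in\Delta_B$, the three $a$-rows average $-1/3$ and the two $b$-rows average $0$. Thus $B$ has no tie point, and $H'(\mathbf 1)>0$ by Theorem 4.

Every decreasing lattice path from $n\mathbf 1$ to $\mathbf 1$ has full support throughout. Iterating (7), and using $H'\ge0$ and Stirling's formula, gives

$$H'(n\mathbf 1)\ge\frac{(43(n-1))!}{((n-1)!)^{43}\,43^{43(n-1)}}\,H'(\mathbf 1)=\Omega(n^{-21}).\tag{8}$$

### Step 3: an exponential upper bound

Choose five columns $z_i=2e_i-\mathbf 1$, $i\in W$, and call this set $Q$. On vectors $x$ supported in $Q$, row $i$ has value $2x_{z_i}-\sum_jx_j$. By Lemma 8, the uniform distribution on any nonempty subset of $Q$ is a tie point of that subset. By Theorem 4, $H'=0$ at all states supported in $Q$.

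Call $p$ *flat* if all coordinates of $A'p$ are equal. A flat move has cost zero whenever it is legal. We use two kinds of flat moves.

- The uniform distribution on the 38 columns outside $Q$ is flat. Indeed, the sum of all columns and the sum of the columns in $Q$ are both constant vectors.
- For $j\notin Q$, give weight 1 to $j$ and weight $(1-A'_{ij})/2\in[0,1]$ to each $z_i$, and normalize. Before normalization, every row has value $1-\sum_i(1-A'_{ij})/2$. So the resulting move $p^{(j)}$ is flat, and it selects $j$ with probability at least $1/6$.

Starting from $n\mathbf 1$, let Rei play in two phases.

First she uses the uniform distribution outside $Q$ for $38n-\lfloor n/12\rfloor$ rounds, declaring failure and stopping if a column runs out. By Chernoff's bound, failure has probability $e^{-\Omega(n)}$.

Otherwise, $\lfloor n/12\rfloor$ moves outside $Q$ remain. For at most $n$ further rounds she plays $p^{(j)}$ for some remaining $j\notin Q$, stopping when none remains. These moves are legal, because each column of $Q$ starts this phase with $n$ copies. Each round removes a move outside $Q$ with conditional probability at least $1/6$. By Chernoff's bound again, all are removed except with probability $e^{-\Omega(n)}$.

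All moves used have cost zero. By (2), $H'(n\mathbf 1)$ is at most the expectation of $H'$ at the state where Rei stops. That state is supported in $Q$ except with probability $e^{-\Omega(n)}$, and $H'\le C_{A'}$ everywhere by Theorem 2. Hence

$$H'(n\mathbf 1)\le e^{-\Omega(n)}.$$

This contradicts (8) and proves Theorem 6. ∎
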